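\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Density expansion in the free CLT]
{A short proof of the density expansion in the entropic free CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the expansion of Chistyakov and G\"otze for the
density in the free CLT, for summands with eight finite moments. The proof
needs no truncation, and it lowers the order of the remainder from
$n^{-6/5}$ to $n^{-3/2}$. The expansions of the free entropy and of the
free Fisher information follow.
\end{abstract}

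\maketitle

\section{Introduction}

Free convolution, which goes back to Voiculescu~\cite{Vo86}, gives the law
of a sum of free random variables. Its central limit theorem holds in a
stronger sense than the classical one: even for discrete summands, the
normalized sums eventually have densities, and these converge uniformly to
the semicircle density. This is due to Bercovici and
Voiculescu~\cite{BV95} for bounded summands and to Wang~\cite{Wa} for
summands of finite variance.

Chistyakov and G\"otze~\cite{CG11} found the first two corrections to this
limit under an eighth moment assumption, and deduced the rate in the
entropic free CLT. Their proof has three stages. The law of the summands is
truncated. The subordination function of the truncated law is located among
the roots of an equation of degree five, by the method of~\cite{CG13}.
The truncation is then removed by comparing the boundary curves of two
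conformal maps.

The proof given here uses none of these stages. The imaginary part of the
subordination equation says that a normalized resolvent is within
$(n-1)^{-1/2}$ of the constant~$1$ in $L^2$, at every point of the upper
half-plane. Testing it against three polynomials gives a quadratic equation
with error $O(n^{-3/2})$, uniformly up to the real axis. Solving this
equation on the real axis gives the density.

Section~2 contains the statements and their relation to earlier work, and
Section~3 the two standard facts on which the proof rests. In Section~4 the
expansion is derived from the quadratic equation, which is proved in
Section~5. This completes the proof of the main theorem. Sections~6 and~7
treat the $L_1$ distance, the free entropy and the free Fisher information.

\section{Results}

Let $\mu$ be a probability measure on $\R$ with moments
$m_k=\int u^k\,\mu(du)$. We assume throughout that
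\begin{equation}\label{hyp}
m_1=0,\qquad m_2=1,\qquad m_8<\infty .
\end{equation}
Let $X_1,X_2,\dots$ be free random variables with law $\mu$, and let
$\mu_n$ be the law of $Y_n=(X_1+\dots+X_n)/\sqrt n$. It has mean zero and
variance one, and it converges weakly to the semicircle law $w$, whose
density is $p_w(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$; see~\cite{Ma}.

The positive constants $c$, the constants implied by $O(\cdot)$ and the
threshold $n_1$ depend only on $m_8$. We always take $n\ge n_1$. In the
notation of~\cite{CG11}, put
\[
a_n=\frac{m_3}{\sqrt n},\qquad b_n=\frac{m_4-m_3^2-1}{n},\qquad
d_n=\frac{m_4-m_3^2}{n},\qquad e_n=\frac{1-b_n}{\sqrt{1-d_n}},
\]
\begin{equation}\label{vn}
v_n(x)=\Big(1+\frac{d_n}2-a_n^2-\frac1n-a_nx
-\Big(b_n-a_n^2-\frac1n\Big)x^2\Big)p_w(e_nx).
\end{equation}
For $0\le h\le1$ let $I_n(h)=\{x\in\R:|x-a_n|\le 2/e_n-h\}$.

\begin{theorem}\label{main}
Assume \eqref{hyp}. For $n\ge n_1$ the measure $\mu_n$ has a continuous
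density $p_n\le 1$, and
\begin{equation}\label{local}
|p_n(x+a_n)-v_n(x)|\le\frac{c}{n^{3/2}\sqrt{4-(e_nx)^2}},
\qquad |x|<\frac2{e_n}.
\end{equation}
Furthermore,
\begin{equation}\label{tail}
\int_{\R\setminus I_n(h)}p_n(x)\,dx\le c\,(n^{-3/2}+h^{3/2}),
\qquad 0\le h\le1 .
\end{equation}
\end{theorem}

Theorem~2.1 of~\cite{CG11} concerns the interval $I_n(h)$ with
$h=c_1n^{-6/5}$. It asserts \eqref{local} on $I_n(h)-a_n$, with $n^{6/5}$
in place of $n^{3/2}$ and up to a further bounded continuous term
$\rho_n\ge0$ of integral $O(n^{-4})$. It also bounds the mass outside
$I_n(h)$ by $O(n^{-6/5})$. Both assertions follow from Theorem~\ref{main},
with $\rho_n\equiv0$.

\begin{remark}
The display in \cite[Theorem~2.1]{CG11} has $b_n-\frac1n$ where \eqref{vn}
has $b_n-a_n^2-\frac1n$. This is a misprint: the function \eqref{vn} is the
one used in Theorem~5.2 and Section~10 of that paper, and again
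in~\cite{CG17}. The two versions agree if $m_3=0$. If $m_3\ne0$, the
misprinted one cannot hold. Indeed, by \eqref{qn} below its main term has
integral $1-m_3^2/n+O(n^{-3/2})$, whereas the stated error bounds would
force this integral to be $1+O(n^{-6/5})$.
\end{remark}

The three corollaries of~\cite{CG11} follow as well, with $n^{-3/2}$
wherever that paper has $n^{-6/5}$.

\begin{corollary}\label{corL1}
Assume \eqref{hyp}. Then
\[
\int_\R|p_n-p_w|\,dx=
\begin{cases}
\dfrac{2|m_3|}{\pi\sqrt n}+O(|a_n|^{3/2}+n^{-1}),& m_3\ne0,\\[3mm]
\dfrac{2|m_4-2|}{\pi n}+O(n^{-3/2}),& m_3=0.
\end{cases}
\]
\end{corollary}

For a measure $\nu$ with density $p$, Voiculescu's free entropy and free
Fisher information~\cite{Vo93} are, in the normalization of~\cite{CG11},
\[
\chi(\nu)=\iint\log|x-y|\,p(x)p(y)\,dx\,dy+\frac34+\frac12\log2\pi,
\qquad
\Phi(\nu)=\frac{4\pi^2}3\int p^3\,dx .
\]
One has $\chi(w)=\frac12\log 2\pi e$ and $\Phi(w)=1$.

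\begin{corollary}\label{corEnt}
Assume \eqref{hyp}. Then
$\displaystyle\chi(\mu_n)=\chi(w)-\frac{m_3^2}{6n}+O(n^{-3/2})$.
\end{corollary}

\begin{corollary}\label{corFis}
Assume \eqref{hyp}. Then
$\displaystyle\Phi(\mu_n)=\Phi(w)+\frac{m_3^2}{n}+O(n^{-3/2})$.
\end{corollary}

Chistyakov and G\"otze later extended the truncation method to summands
with four moments~\cite{CG17}, a case not treated here. Their pointwise
remainder is then $o(n^{-1})(4-(e_nx)^2)^{-3/2}$, again up to a further
nonnegative term. They also obtain the remainder $O(n^{-3/2})$ for $\chi$
and $\Phi$ under six moments, so the statements of
Corollaries~\ref{corEnt} and~\ref{corFis} are not new. For expansions of
higher order away from the edges, see G\"otze and Reshetenko~\cite{GR}.

Several ingredients of our proof are known. The expansion itself, and the
idea of reaching it through an algebraic equation and a free Meixner
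density, come from~\cite{CG13,CG11}. The function $g_n$ of Section~4 is the
Cauchy transform of a free convolution with a semicircle law, as shown by
Belinschi and Nica~\cite{BN} and exploited by
Wang~\cite[Lemma~3.1]{Wa}. Under this identification, our inequality
\eqref{L2} and the resulting bound on $|g_n|$ are estimates of
Biane~\cite{Bi}; we prove them directly. Approximate quadratic equations
for Cauchy transforms were used in the free CLT by Speicher~\cite{Sp}, and
their stability is a standard tool for local semicircle laws~\cite{ESY}.
The step that we have not found elsewhere is the use of \eqref{L2} to
control the remainder of the moment expansion up to the real axis. It is
this step that makes truncation unnecessary.

\section{Auxiliary results}

For a probability measure $\nu$ on $\R$ and $z$ in the open upper
half-plane $\C^+$, write
\[
G_\nu(z)=\int_\R\frac{\nu(du)}{z-u},\qquad F_\nu(z)=\frac1{G_\nu(z)} .
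\]
Then $F_\nu$ maps $\C^+$ into $\C^+$. If $G_\nu$ extends continuously to
$\C^+\cup\R$, then by the Stieltjes inversion formula $\nu$ has the
continuous density $-\frac1\pi\Im G_\nu(x)$.

The only other result needed for Theorem~\ref{main} is subordination for
free convolution powers, due in this form to Belinschi and
Bercovici~\cite{BB04,BB05}; see also \cite[Section~2.3]{Wa}. It requires no
moments.

\begin{proposition}\label{sub}
Let $\mu$ be a probability measure on $\R$ and $n\ge2$. There is an
analytic map $\omega:\C^+\to\C^+$ such that
\[
F_{\mu^{\boxplus n}}(z)=F_\mu(\omega(z)),\qquad
n\,\omega(z)=z+(n-1)F_\mu(\omega(z)),\qquad z\in\C^+ .
\]
The function $F_{\mu^{\boxplus n}}$ extends continuously to $\C^+\cup\R$.
\end{proposition}

The last sentence serves only to make $p_n$ continuous. Without it, Fatou's
theorem and the same proof give \eqref{local} almost everywhere.

\section{Local asymptotic expansion}

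From now on we drop the index $n$ from $a_n,b_n,e_n$ and put
\[
\kappa=b-\frac1n,\qquad \beta=\kappa-a^2,\qquad s=e^{-2}.
\]
Thus $a=O(n^{-1/2})$, while $b,\kappa,\beta=O(n^{-1})$. Since
$d_n=b+\frac1n$, we have
\begin{equation}\label{par}
s=1+\kappa+O(n^{-2}),\qquad
v_n(x)=\Big(1+\frac\kappa2-a^2-ax-\beta x^2\Big)p_w(ex).
\end{equation}
Define
\[
g_n(z)=z-F_{\mu_n}(z),\qquad\text{so that}\qquad
G_{\mu_n}(z)=\frac1{z-g_n(z)} .
\]
Theorem~\ref{main} is a consequence of the following result, which is
proved in the next section.

\begin{theorem}\label{quad}
Assume \eqref{hyp}. For $n\ge n_1$ and all $z\in\C^+$ we have
$|G_{\mu_n}(z)|\le2$ and
\begin{equation}\label{eq}
\big|s\,g_n(z)^2-(z-a)\,g_n(z)+1\big|\le c\,n^{-3/2}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{sub}, $F_{\mu_n}$ is continuous up to $\R$, and by
Theorem~\ref{quad} it satisfies $|F_{\mu_n}|\ge\frac12$. Hence $g_n$ and
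$G_{\mu_n}$ are continuous up to $\R$, Theorem~\ref{quad} remains true for
real $z$, and $\mu_n$ has the continuous density
$p_n=-\frac1\pi\Im G_{\mu_n}\le\frac2\pi$.

Fix a real $x$ with $|x|<2/e$. Put $y=x+a$, $g=g_n(y)$ and
\[
r=\sqrt{4s-x^2}=\sqrt s\,\sqrt{4-(ex)^2},\qquad \zeta=\frac{x-ir}{2s}.
\]
Then
\[
Q(t):=st^2-xt+1=s(t-\zeta)(t-\bar\zeta),
\]
and \eqref{eq} says that $|Q(g)|\le cn^{-3/2}$. Since
$\Im g=-\Im F_{\mu_n}(y)\le0$, we have
$|g-\bar\zeta|\ge\Im\bar\zeta=r/(2s)$. Therefore
\begin{equation}\label{root}
|g-\zeta|\le\frac{c}{n^{3/2}\,r}.
\end{equation}
Next,
\begin{equation}\label{den}
s|y-\zeta|^2=Q(y)=1+ay+(s-1)y^2=1+ax+a^2+\kappa x^2+O(n^{-3/2}).
\end{equation}
In particular $|y-\zeta|\ge\frac12$, and so
\[
\Big|G_{\mu_n}(y)-\frac1{y-\zeta}\Big|
=\frac{|G_{\mu_n}(y)|\,|g-\zeta|}{|y-\zeta|}\le4|g-\zeta| .
\]
Taking imaginary parts and using \eqref{root}, we find that $p_n(y)$
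differs by at most $c/(n^{3/2}r)$ from the free Meixner density
\[
-\frac1\pi\Im\frac1{y-\zeta}=\frac{r}{2\pi Q(y)}
=\frac{\sqrt s}{Q(y)}\,p_w(ex).
\]
By \eqref{par} and \eqref{den},
\[
\frac{\sqrt s}{Q(y)}
=1+\frac\kappa2-(ax+a^2+\kappa x^2)+a^2x^2+O(n^{-3/2}),
\]
which is the polynomial factor of $v_n$ in \eqref{par}, up to
$O(n^{-3/2})$. As $\sqrt{4-(ex)^2}\le2$, this proves \eqref{local}.

To prove \eqref{tail}, substitute $x=u/e$ in \eqref{par}. This gives
\begin{equation}\label{qn}
\begin{gathered}
e^{-1}v_n(u/e)=q_n(u)+O(n^{-3/2})\,p_w(u),\\
q_n(u):=\big(1-au-\beta(u^2-1)\big)p_w(u).
\end{gathered}
\end{equation}
Since $\int q_n=1$, we get $\int v_n=1+O(n^{-3/2})$. On the two intervals
$2/e-h\le|x|\le2/e$ we have $|v_n|\le c\sqrt h$. The right-hand side of
\eqref{local} has integral $O(n^{-3/2})$ over $|x|<2/e$. Hence
\[
\int_{I_n(h)}p_n\,dx\ge\int_{|x|\le2/e-h}v_n\,dx-cn^{-3/2}
\ge1-c\,(n^{-3/2}+h^{3/2}),
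\]
and \eqref{tail} follows because $p_n$ has total mass one.
\end{proof}

\section{Proof of Theorem~\ref{quad}}

Fix $z\in\C^+$; all estimates below are uniform in $z$. Put
\[
g=g_n(z),\qquad Z=\omega(\sqrt n\,z),\qquad F=F_\mu(Z).
\]
Since $F_{\mu^{\boxplus n}}(\sqrt n\,z)=\sqrt n\,F_{\mu_n}(z)$,
Proposition~\ref{sub} gives $F=\sqrt n\,(z-g)$ and
$nZ=\sqrt n\,z+(n-1)F$. Consequently
\begin{equation}\label{ZF}
Z-F=\frac g{\sqrt n},\qquad
\frac Z{\sqrt n}=z-g+\frac gn,\qquad
\frac{\Im F}{\Im Z}\le\frac n{n-1}.
\end{equation}

Consider the normalized resolvent $\varphi(u)=F/(Z-u)$, $u\in\R$. By the
definition of $F$,
\[
\int\varphi\,d\mu=1,\qquad
\int|\varphi|^2\,d\mu=|F|^2\,\frac{-\Im(1/F)}{\Im Z}=\frac{\Im F}{\Im Z}.
\]
The inequality in \eqref{ZF} therefore yields
\begin{equation}\label{L2}
\int|\varphi-1|^2\,d\mu\le\frac1{n-1}.
\end{equation}
For a polynomial $f$ of degree at most four, put
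$L(f)=\int f\varphi\,d\mu$. By \eqref{L2} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{A}
\Big|L(f)-\int f\,d\mu\Big|\le\frac{\|f\|_{L^2(\mu)}}{\sqrt{n-1}},
\end{equation}
and the norm is finite because $m_8<\infty$. Also
$u\varphi(u)=Z\varphi(u)-F$, so for $\deg f\le3$
\begin{equation}\label{B}
L(uf)=Z\,L(f)-F\int f\,d\mu .
\end{equation}

Taking $f=1$ and then $f=u$ in \eqref{B}, and using \eqref{ZF}, we obtain
\begin{equation}\label{L12}
L(u)=\frac g{\sqrt n},\qquad
L(u^2)=\frac{Zg}{\sqrt n}=(z-g)g+\frac{g^2}n .
\end{equation}
Now \eqref{A} with $f=u$ and $f=u^2$ shows that
\begin{equation}\label{apriori}
|g|\le\sqrt{\frac n{n-1}},\qquad L(u^2)=1+O(n^{-1/2}).
\end{equation}
Thus $(z-g)g=1+O(n^{-1/2})$, and $|G_{\mu_n}(z)|=1/|z-g|\le2$ for
$n\ge n_1$.

Finally let $P(u)=u^2-m_3u-1$, the second orthogonal polynomial of $\mu$.
It satisfies
\[
\int P\,d\mu=\int uP\,d\mu=0,\qquad \int u^2P\,d\mu=m_4-m_3^2-1=nb .
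\]
Two applications of \eqref{B} give $L(u^2P)=Z^2L(P)$. Multiply this by
$g^2/n$, and use \eqref{L12} and then \eqref{A} with $f=u^2P$:
\[
L(u^2)^2\,L(P)=\frac{g^2}n\,L(u^2P)=g^2\big(b+O(n^{-3/2})\big).
\]
By \eqref{apriori} and $b=O(n^{-1})$, it follows that
\[
L(P)=bg^2+O(n^{-3/2}).
\]
On the other hand, \eqref{L12} and $L(1)=1$ give the exact value
\[
L(P)=(z-a)g-\Big(1-\frac1n\Big)g^2-1 .
\]
Comparing the two, we get $(1+\kappa)g^2-(z-a)g+1=O(n^{-3/2})$. Since $g$
is bounded and $s=1+\kappa+O(n^{-2})$, this is \eqref{eq}. \qed

\section{Asymptotic expansion of $\int_\R|p_n-p_w|\,dx$}

This section and the next follow the computations of
\cite[Sections~9 and~10]{CG11}. We write $O_1(\varepsilon)$ for a function
whose $L_1$ norm is $O(\varepsilon)$.

\begin{proof}[Proof of Corollary~\ref{corL1}]
Theorem~\ref{main} with $h=0$ gives $p_n(x)=v_n(x-a)+O_1(n^{-3/2})$. Write
$e(x-a)=x+\ell(x)$, and let $\delta=|e-1|+e|a|=O(|a|+n^{-1})$. We claim
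that
\begin{equation}\label{taylor}
p_w(x+\ell(x))=p_w(x)+\ell(x)p_w'(x)+O_1(\delta^{3/2}).
\end{equation}
For $|x|>2+6\delta$ the three explicit terms vanish. On the set
$\big||x|-2\big|\le6\delta$ each of them has $L_1$ norm $O(\delta^{3/2})$.
For $|x|<2-6\delta$ we have $|\ell(x)|\le2\delta$, and Taylor's formula
bounds the error by $c\delta^2(2-|x|)^{-3/2}$, whose integral is
$O(\delta^{3/2})$. This proves the claim.

Since $\ell=-a+O(n^{-1})$ on $[-2,2]$, relations \eqref{par} and
\eqref{taylor} give
\[
p_n-p_w=-a\,(p_w'+xp_w)+O_1(|a|^{3/2}+n^{-1}).
\]
If $m_3=0$, then $\beta=\kappa=(m_4-2)/n$ and
$\ell=-\kappa x/2+O(n^{-2})$ on $[-2,2]$, so that
\[
p_n-p_w=\kappa\Big(\Big(\frac12-x^2\Big)p_w-\frac x2\,p_w'\Big)
+O_1(n^{-3/2}).
\]
For $x=2\cos t$, $0<t<\pi$, the coefficients of $a$ and of $\kappa$ in
these two formulas are
\[
\frac{x^3-3x}{2\pi\sqrt{4-x^2}}=\frac{\cos3t}{2\pi\sin t},\qquad
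\frac{x^4-4x^2+2}{2\pi\sqrt{4-x^2}}=\frac{\cos4t}{2\pi\sin t}.
\]
Each has $L_1(dx)$ norm $2/\pi$, and the corollary follows.
\end{proof}

\section{Asymptotic expansion of the free entropy and the free Fisher
information}

Let $\tilde p_n(u)=e^{-1}p_n(a+u/e)$ be the density of $e(Y_n-a)$. The
functions $\tilde p_n$ and $q_n$ are uniformly bounded. By \eqref{local}
and \eqref{qn},
\[
\int_{-2}^2|\tilde p_n-q_n|\,du=O(n^{-3/2}).
\]
Moreover,
\[
\int u^2\tilde p_n\,du=e^2(1+a^2)=1-\beta+O(n^{-2}),\qquad
\int u^2q_n\,du=1-\beta .
\]
As $q_n$ vanishes outside $[-2,2]$, it follows that
$\int_{|u|>2}u^2\tilde p_n\,du=O(n^{-3/2})$. Hence
\begin{equation}\label{weighted}
\int_\R(1+u^2)\,|\tilde p_n-q_n|\,du=O(n^{-3/2}).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corEnt}]
Put $\Sigma(f)=\iint\log|u-u'|\,f(u)f(u')\,du\,du'$. The function
$f=\tilde p_n+q_n$ satisfies $|f|\le c$ and $\int(1+u^2)|f|\,du\le c$.
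Treating $|u-u'|\le1$ and $|u-u'|>1$ separately, we get
\[
\int\big|\log|u-u'|\big|\,|f(u')|\,du'\le c\,(1+|u|).
\]
Integrating against $|\tilde p_n-q_n|$ and using \eqref{weighted}, we
obtain $\Sigma(\tilde p_n)=\Sigma(q_n)+O(n^{-3/2})$.

Under the substitution $u=2\cos t$, the measure $q_n(u)\,du$ becomes
\[
\frac1\pi\big(1-a\cos t-(1+\beta)\cos2t+a\cos3t+\beta\cos4t\big)\,dt,
\qquad 0<t<\pi .
\]
The classical expansion
\[
\log|2\cos t-2\cos t'|=-\sum_{k\ge1}\frac2k\cos kt\,\cos kt'
\]
converges in $L^2((0,\pi)^2)$, and it gives
\[
\Sigma(q_n)=-\frac{a^2}2-\frac{(1+\beta)^2}4-\frac{a^2}6-\frac{\beta^2}8
=-\frac14-\frac\beta2-\frac{2a^2}3+O(n^{-2}).
\]
Since $\Sigma(p_n)=\Sigma(\tilde p_n)-\log e_n$ and
$-\log e_n=\kappa/2+O(n^{-2})$, we conclude that
\[
\Sigma(p_n)=-\frac14-\frac{a^2}6+O(n^{-3/2}).
\]
This is the assertion, because $\Sigma(p_w)=-\frac14$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corFis}]
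By \eqref{weighted} and the boundedness of $\tilde p_n$ and $q_n$,
\[
\int p_n^3\,dx=e^2\int\tilde p_n^{\,3}\,du
=(1-\kappa)\int q_n^3\,du+O(n^{-3/2}).
\]
The function $\frac{4\pi^2}3p_w^3=\frac13(4-u^2)p_w$ is an even probability
density with second moment $\frac23$. Integrating
$(1-au-\beta(u^2-1))^3$ against it gives $1+\beta+2a^2+O(n^{-3/2})$.
Therefore
\[
\Phi(\mu_n)=1-\kappa+\beta+2a^2+O(n^{-3/2})=1+a^2+O(n^{-3/2}).\qedhere
\]
\end{proof}

\end{document}
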